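\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LBE}{\mathbb{L}^{\beta,E}}
\newcommand{\LFE}{\mathbb{L}^{f,E}}
\newcommand{\LIBE}{\mathbb{L}^{\beta,E}_\infty}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ARG}{\,\cdot\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{\langle\!\langle}
\newcommand{\rb}{\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Infinite rate mutually catalytic branching.\\
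Existence and uniqueness from one duality estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klenke and Mytnik proved that the martingale problem for infinite rate mutually catalytic branching on a countable site space is well-posed and defines a strong Markov family. We give a short, self-contained proof of this theorem under the original assumptions. An Euler scheme for the process is nearly dual to an Euler scheme for the transposed migration matrix, even if the two step sizes differ. A single bound on the error shows both that the schemes converge and that their limit is the only solution. The proof needs no tightness in path space, no stochastic equation and no limiting dual process.
\end{abstract}

\section{Introduction and main result}
\label{S1}
\subsection{Background and Motivation}
\label{S1.1}
In the mutually catalytic branching model of Dawson and Perkins \cite{DP98}, two populations migrate on a countable set $S$ according to a matrix $\CA$, and each branches at a rate proportional to the local mass of the other:
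\[
dZ_{i,t}(k)=\CA Z_{i,t}(k)\,dt+\sqrt{\gamma\, Z_{1,t}(k)Z_{2,t}(k)}\;dW_{i,t}(k),\qquad k\in S,\ i=1,2.
\]
The $W_i(k)$ are independent Brownian motions. As $\gamma\to\infty$, a jump process emerges in which each site carries at most one type. The main theorem of Klenke and Mytnik \cite[Theorem~1.1]{KM12} constructs this process and characterizes it by a martingale problem. The purpose of this paper is to prove that theorem in a simpler way.

Solutions have been obtained in three ways. In \cite{KM12} they arise as limits of truncated stochastic equations with Poisson noise. Oeler \cite{Oel08} and Klenke and Oeler \cite{KO10} found a lighter construction, which alternates the migration flow with resampling from the harmonic measure of the quadrant. Both constructions establish tightness in Skorohod space by Aldous's criterion. The third way is to solve the equations above and let $\gamma\to\infty$ in the Meyer--Zheng topology; see \cite[Section~6]{KM12} and, for correlated noises, \cite{DM12}. In each case one must then identify the limit points. Uniqueness is a separate argument \cite[Section~4]{KM12}. It runs the construction again with the transposed matrix and applies Mytnik's self-duality \cite{Myt98a} to the resulting process.

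Here duality does both jobs. We use a variant $X^n$ of the scheme of \cite{Oel08,KO10}, with Euler steps of size $1/n$ made at Poisson times, and the same scheme $Y^m$ for the transposed matrix. For Mytnik's duality function $H$, Taylor's formula and a moment bound of order $3/2$ give
\begin{equation}
\label{E1.1}
\big|\E[H(X^n_t,Y^m_0)]-\E[H(X^n_0,Y^m_t)]\big|\;\leq\;\frac{C}{\sqrt{m\wedge n}}.
\end{equation}
The first expectation does not depend on $m$ and the second does not depend on $n$. Hence both form Cauchy sequences, and their common limit defines the transition kernels. The same computation, with an arbitrary solution in place of $X^n$, yields uniqueness, the Chapman--Kolmogorov equation and the strong Markov property. Path regularity then follows from the first moments of the limit. We never estimate an increment of $X^n$, and we use neither the density of the harmonic measure nor the jump measure of the process.

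Several of the ideas have earlier sources. Duality with an error term is treated in \cite[Section~4.4]{EK86}, and uniqueness via approximate duals is a method of Mytnik \cite{Myt96,Myt98b}. Transition kernels are constructed from a dual process by Evans \cite{Eva97} and, in general form, by Depperschmidt, Greven and Pfaffelhuber \cite{DGP19}. Those constructions assume that the dual exists, which for a self-dual model is the very point at issue. Comparing two different step sizes in \eqref{E1.1} removes this circularity. The sources of the auxiliary lemmas are named where they occur, and all of these lemmas are proved below.

\subsection{Notation}
\label{S1.2}
The setting is that of \cite{KM12}. The set $S$ is countable, and the matrix $\CA$ satisfies
\[
\CA(k,l)\geq0\quad\text{for }k\neq l,\qquad \sup_{k\in S}\sum_{l\in S}\big(|\CA(k,l)|+|\CA(l,k)|\big)<\infty.
\]
Its transpose is denoted by $\CA^*$. Fix any summable $\beta\in(0,\infty)^S$ and any $\Gamma\geq1$ with
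\begin{equation}
\label{E1.2}
\sum_{l\in S}\beta(l)\big(|\CA(k,l)|+|\CA(l,k)|\big)\leq\Gamma\beta(k)\quad\text{for all }k\in S.
\end{equation}
(Such a pair exists by \cite[Lemma~IX.1.6]{Lig85}.)

Let $K=[0,\infty)^2$ and let $E=K\setminus(0,\infty)^2$ be its boundary. For $z\in\R^2$ put $|z|=|z_1|+|z_2|$; for complex numbers, $|\ARG|$ is the usual modulus. For $x\in(\R^2)^S$, we write $|x|$ for the function $k\mapsto|x(k)|$. Matrices act on the two components of $x$ separately. Put $\langle u,\phi\rangle=\sum_k u(k)\phi(k)$ for scalar $\phi$ and scalar or vector valued $u$, and
\[
\|x\|=\langle|x|,\beta\rangle,\qquad \|y\|_*=\sup_{k\in S}|y(k)|/\beta(k).
\]
By \eqref{E1.2}, $\CA$ and $\CA^*$ are operators of norm at most $\Gamma$ on the separable Banach space $\BB=\{x\in(\R^2)^S:\|x\|<\infty\}$. The state space is the closed subset
\[
\LBE=\BB\cap E^S
\]
with the norm topology. It is Polish, and its Borel $\sigma$-algebra is generated by the coordinates. Let $D_{\LBE}$ be the Skorohod space of c\`adl\`ag paths in $\LBE$. The spaces of test configurations are
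\[
\LFE=\{y\in E^S: y\text{ has finite support}\},\qquad \LIBE=\{y\in E^S:\|y\|_*<\infty\}.
\]
The notation $F\uparrow S$ refers to an increasing sequence of finite sets that exhausts $S$.

For $z,z'\in\R^2$ and $x,y\in(\R^2)^S$, define the symmetric bilinear forms
\[
z\diamond z'=-(z_1+z_2)(z_1'+z_2')+\mathrm{i}\,(z_1-z_2)(z_1'-z_2'),\qquad
\lb x,y\rb=\sum_{k\in S}x(k)\diamond y(k),
\]
and let
\[
H(x,y)=\exp\lb x,y\rb,\qquad G(x,y)=\lb\CA x,y\rb\,H(x,y),
\]
provided that the sums converge absolutely. We have $|H|\leq1$ on $K^S\times K^S$, and
\begin{equation}
\label{E1.3}
|\lb x,y\rb|\;\leq\;2\langle|x|,|y|\rangle\;\leq\;2\|x\|\,\|y\|_*.
\end{equation}

\subsection{Main Result}
\label{S1.3}
We say that a process $X$ with paths in $D_{\LBE}$ and $X_0=x$ solves the martingale problem \eqref{MP} if
\begin{equation}
\label{MP}
M^{x,y}_t:=H(X_t,y)-H(x,y)-\int_0^tG(X_s,y)\,ds,\qquad t\geq0,\tag{MP}
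\end{equation}
is a martingale for every $y\in\LFE$. (The condition $X_0=x$ is equivalent to $M^{x,y}_0=0$ for all such $y$.)

\begin{theorem}[{\cite[Theorem~1.1]{KM12}}]
\label{T1.1}
\mbox{}
\begin{enumerate}[(a)]
\item For each $x\in\LBE$, there is a solution $X$ of \eqref{MP}, and its law $P_x$ on $D_{\LBE}$ is unique.
\item The process $M^{x,y}$ is well defined and is a martingale also for every $y\in\LIBE$.
\item The family $(P_x)_{x\in\LBE}$ is strong Markov.
\end{enumerate}
\end{theorem}

The proof also gives a rate of convergence for the scheme; see \eqref{E3.6}. The two further theorems of \cite{KM12}, on the Poisson representation and on the limit $\gamma\to\infty$, are neither used nor reproved here.

\subsection{Organization of the paper}
\label{S1.4}
Section~\ref{S2} introduces the scheme and bounds its moments. Section~\ref{S3} contains the duality estimate and derives the transition kernels from it. Sections~\ref{S4} and~\ref{S5} translate this into existence and uniqueness for \eqref{MP}. We use only textbook facts on martingales, Brownian motion and weak convergence.

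\section{The Euler scheme and its moments}
\label{S2}
\subsection{Harmonic measure of the quadrant}
\label{S2.1}
For $z\in K$, let $Q_z$ be the law of $W_\tau$, where $W$ is planar Brownian motion started at $z$ and $\tau=\inf\{t\geq0:W_t\in E\}$. For $x\in K^S$, let $\bQ_x=\bigotimes_{k\in S}Q_{x(k)}$.

We control moments by a harmonic majorant, a classical device (compare \cite{Bur77}). For $z\in K$, the number $\zeta=(z_1+z_2)+\mathrm{i}(z_1-z_2)$ satisfies $|\arg\zeta|\leq\pi/4$ and $|z|\leq|\zeta|\leq\sqrt2\,|z|$. The function
\[
V(z):=\Re\big(\zeta^{3/2}\big)
\]
is continuous on $K$ and harmonic in its interior. As $\cos(3\pi/8)>1/3$, we have
\begin{equation}
\label{E2.1}
\tfrac13|z|^{3/2}\leq V(z)\leq2|z|^{3/2}\quad\text{for }z\in K.
\end{equation}
Parts (i) and (iii) of the next lemma are as in \cite[Section~2.1]{KO10}.

\begin{lemma}
\label{L2.1}
Let $x\in K^S$ and let $Z$ have law $\bQ_x$. Then
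\begin{enumerate}[(i)]
\item $\E[Z(k)]=x(k)$ for all $k\in S$,
\item $\E[V(\langle Z,\phi\rangle)]\leq V(\langle x,\phi\rangle)$ for all $\phi\in[0,\infty)^S$ with $\langle|x|,\phi\rangle<\infty$,
\item $\E[H(Z,y)]=H(x,y)$ for all $y\in E^S$ with $\langle|x|,|y|\rangle<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that for $z,a\in K$, $c\geq0$ and $v\in E$,
\begin{equation}
\label{E2.2}
\E_z[V(a+cW_\tau)]\leq V(a+cz),\qquad \E_z[W_\tau]=z,\qquad \E_z\big[e^{W_\tau\diamond v}\big]=e^{z\diamond v}.
\end{equation}
We may assume $z\notin E$. Let $\tau_j\uparrow\tau$ be the exit times from the squares $(1/j,j)^2$. If $f$ is continuous on $K$ and harmonic in the interior, then $\E_z[f(W_{\tau_j})]=f(z)$ and $f(W_{\tau_j})\to f(W_\tau)$ almost surely. For $f=V(a+c\ARG)\geq0$, Fatou's lemma gives the first claim. The choice $f=V$ and \eqref{E2.1} show that $(W_{\tau_j})$ is bounded in $L^{3/2}$. So we may pass to the limit for linear $f$, which gives the second claim. Finally, $f=\exp(\ARG\diamond v)$ is bounded on $K$ and satisfies $\Delta f=8v_1v_2f=0$. This gives the third claim.

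Thus (i) holds. If $\phi$ and $y$ have finite support, then (ii) and (iii) follow from \eqref{E2.2} by integrating out one site at a time. In general, $\langle|Z|,\phi\rangle$ and $\langle|Z|,|y|\rangle$ are almost surely finite by (i). Apply the finite case to $\phi\1_F$ and $y\1_F$ and let $F\uparrow S$, using Fatou's lemma for (ii) and bounded convergence for (iii).
\end{proof}

The following argument is taken from \cite[Corollary~2.4]{KM10}.
\begin{lemma}
\label{L2.2}
A finite measure on $E^S$ is determined by the integrals of the functions $H(\ARG,y)$, $y\in\LFE$.
\end{lemma}
\begin{proof}
Let $y\in K^S$ have finite support. Then $\bQ_y$ is concentrated on $\LFE$, and by Lemma~\ref{L2.1}(iii) we have $H(x,y)=\int H(x,y')\,\bQ_y(dy')$ for $x\in E^S$. So the integral of $H(\ARG,y)$ is determined for these $y$ as well. This larger family of bounded functions contains $1$ and is closed under products and under conjugation (interchange $y_1$ and $y_2$). It generates the product $\sigma$-algebra, because $x(k)$ can be read off from the derivative in $y(k)$ at $y=0$. Now apply the functional monotone class theorem.
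\end{proof}

\subsection{Definition of the scheme and moment estimates}
\label{S2.2}
Let $n\geq\Gamma$ be an integer and put
\[
B_n=I+\CA/n.
\]
By \eqref{E1.2}, the matrices $B_n$ and $B_n^*$ have nonnegative entries, and their norms on $\BB$ are at most $1+\Gamma/n\leq2$. Given $x\in\LBE$ and $y\in\LFE$, define Markov chains $(\xi^n_j)_{j\geq0}$ and $(\eta^n_j)_{j\geq0}$ by
\[
\xi^n_0=x,\quad \xi^n_{j+1}\sim\bQ_{B_n\xi^n_j},\qquad\qquad \eta^n_0=y,\quad \eta^n_{j+1}\sim\bQ_{B_n^*\eta^n_j}.
\]
By Lemma~\ref{L2.1}(i), both chains stay in $\LBE$, and their coordinatewise means are $B_n^jx$ and $(B_n^*)^jy$. In particular,
\begin{equation}
\label{E2.3}
\E\big[\langle|u|,|\eta^n_j|\rangle\big]=\big\langle B_n^j|u|,|y|\big\rangle\leq(1+\Gamma/n)^j\,\|u\|\,\|y\|_*\quad\text{for }u\in\BB.
\end{equation}
With an independent Poisson process $N$ of rate one, let
\[
X^n_t=\xi^n_{N_{nt}}\qquad\text{and}\qquad Y^n_t=\eta^n_{N_{nt}}.
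\]

\begin{lemma}
\label{L2.3}
For all $t\geq0$ and $u\in\BB$, we have $\E[X^n_t]=e^{t\CA}x$ and
\[
\E\big[\|X^n_t\|^{3/2}\big]\leq6e^{3\Gamma t}\|x\|^{3/2},\qquad
\E\big[\langle|u|,|Y^n_t|\rangle^{3/2}\big]\leq6e^{3\Gamma t}\big(\|u\|\,\|y\|_*\big)^{3/2}.
\]
\end{lemma}
\begin{proof}
The mean is $\E[B_n^{N_{nt}}]x=e^{nt(B_n-I)}x=e^{t\CA}x$. For the bounds we go backwards along the chain, as in \cite[Section~3.2]{KO10}. Let $\phi\geq0$ be such that $\E[\langle|\xi^n_j|,\phi\rangle]=\langle B_n^j|x|,\phi\rangle$ is finite. By Lemma~\ref{L2.1}(ii),
\[
\E\big[V(\langle\xi^n_j,\phi\rangle)\big]\leq\E\big[V(\langle\xi^n_{j-1},B_n^*\phi\rangle)\big]\leq\dots\leq V\big(\langle B_n^jx,\phi\rangle\big).
\]
Together with \eqref{E2.1}, this yields
\[
\E\big[\langle|\xi^n_j|,\phi\rangle^{3/2}\big]\leq6\,\E\big[\langle|\xi^n_j|,\phi\rangle\big]^{3/2},
\]
and the same holds for $\eta^n_j$. Take $\phi=\beta$ for $\xi^n_j$. For $\eta^n_j$, take $\phi=|u|$ and use \eqref{E2.3}. It remains to observe that
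$\E[(1+\Gamma/n)^{3N_{nt}/2}]\leq\E[(1+3\Gamma/n)^{N_{nt}}]=e^{3\Gamma t}$.
\end{proof}

\section{Transition kernels via approximate duality}
\label{S3}
In this section, $m,n\geq\Gamma$ are integers, except that $n=\infty$ is allowed where stated. Define
\[
G_n(x,y)=n\big(H(B_nx,y)-H(x,y)\big),\qquad G_\infty=G.
\]
For $n\leq\infty$, an \emph{$n$-flow} is a measurable family $(\mu_t)_{t\geq0}$ of probability measures on $\LBE$ such that $t\mapsto\int\|x\|\,\mu_t(dx)$ is locally bounded and
\begin{equation}
\label{E3.1}
\mu_t\big(H(\ARG,y)\big)=\mu_0\big(H(\ARG,y)\big)+\int_0^t\mu_s\big(G_n(\ARG,y)\big)\,ds\quad\text{for all }t\geq0,\ y\in\LFE.
\end{equation}
Here $\mu(f)=\int f\,d\mu$. The process $X^n$ jumps at the constant rate $n$, and by Lemma~\ref{L2.1}(iii) its bounded generator maps $H(\ARG,y)$ to $G_n(\ARG,y)$. So the laws of $X^n_t$, $t\geq0$, form an $n$-flow. Our goal is the following statement about $n=\infty$.

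\begin{proposition}
\label{P3.1}
There are Markov kernels $p_t(x,\ARG)$ on $\LBE$, jointly measurable in $(t,x)$, with the following properties.
\begin{enumerate}[(i)]
\item For each $x$, $(p_t(x,\ARG))_{t\geq0}$ is an $\infty$-flow that starts at $\delta_x$ and has mean $e^{t\CA}x$ at time $t$.
\item Every $\infty$-flow satisfies $\mu_t=\int\mu_0(dx)\,p_t(x,\ARG)$ for all $t\geq0$.
\item We have $p_{s+t}=p_sp_t$ for all $s,t\geq0$.
\end{enumerate}
\end{proposition}

\subsection{The duality estimate}
\label{S3.1}
\begin{lemma}
\label{L3.2}
Let $t\geq0$ and $Y^m_0=y\in\LFE$. There is a constant $C=C(\Gamma,t,\|y\|_*)$ such that for all $m<\infty$, all $n\leq\infty$ and every $n$-flow $(\mu_s)_{s\geq0}$,
\[
\bigg|\int H(x,y)\,\mu_t(dx)-\int\E[H(x,Y^m_t)]\,\mu_0(dx)\bigg|
\leq C\int_0^t\!\!\int\min\bigg(\|x\|,\frac{\|x\|^{3/2}}{\sqrt{m\wedge n}}\bigg)\,\mu_s(dx)\,ds.
\]
\end{lemma}
\begin{proof}
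\textbf{Step 1 (Taylor's formula).}
Let $x\in\LBE$ and $v\in E^S$ satisfy $\langle|x|+|\CA x|,|v|\rangle<\infty$, and put $w=\lb\CA x,v\rb$. For finite $n$ and $0\leq\theta\leq1/n$, we have $x+\theta\CA x\in K^S$. So $H(x+\theta\CA x,v)=H(x,v)e^{\theta w}$ has modulus at most $1$, and its first two derivatives in $\theta$ are bounded by $|w|$ and $|w|^2$. Consequently,
\begin{equation}
\label{E3.2}
|G_n(x,v)|\leq|w|,\qquad
|G_n(x,v)-G(x,v)|\leq\min\Big(2|w|,\frac{|w|^2}{2n}\Big)\leq\frac{|w|^{3/2}}{\sqrt n}.
\end{equation}
These bounds are trivially true for $n=\infty$.

\textbf{Step 2 (An exact identity).}
Write $\eta_j=\eta^m_j$. For $x\in\LBE$, put
\[
h_j(x)=\E[H(x,\eta_j)],\qquad g_{n,j}(x)=\E[G_n(x,\eta_j)].
\]
By \eqref{E2.3}, the sums involved converge absolutely almost surely. For any $F\subset S$, we have $|G_n(x,\eta_j\1_F)|\leq2\langle|\CA x|,|\eta_j|\rangle$, and the expectation of the right hand side is at most $2^{j+1}\Gamma\|x\|\,\|y\|_*$. We may therefore insert $\eta_j\1_F\in\LFE$ into \eqref{E3.1}, take expectations and let $F\uparrow S$. Dominated convergence gives
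\begin{equation}
\label{E3.3}
\mu_s(h_j)=\mu_0(h_j)+\int_0^s\mu_r(g_{n,j})\,dr.
\end{equation}
Since $x\in E^S$ and $H$ is symmetric, Lemma~\ref{L2.1}(iii) shows that
$h_{j+1}(x)=\E[H(x,B_m^*\eta_j)]=\E[H(B_mx,\eta_j)]$. In other words,
\begin{equation}
\label{E3.4}
m\,(h_{j+1}-h_j)=g_{m,j}.
\end{equation}
The weights $\pi_j(r)=\P[N_{mr}=j]$ satisfy $\pi_j'=m(\pi_{j-1}-\pi_j)$, where $\pi_{-1}=0$. By \eqref{E3.3} and the product rule for $s\mapsto\pi_j(t-s)\mu_s(h_j)$,
\[
\pi_j(0)\mu_t(h_j)-\pi_j(t)\mu_0(h_j)
=\int_0^t\Big[\pi_j(t-s)\,\mu_s(g_{n,j})-m(\pi_{j-1}-\pi_j)(t-s)\,\mu_s(h_j)\Big]\,ds.
\]
Sum over $j\geq0$. All series converge absolutely, because $|h_j|\leq1$ and $\sum_j2^j\pi_j(r)=e^{mr}$. Shifting the index in the term with $\pi_{j-1}$ and using \eqref{E3.4}, we arrive at
\begin{equation}
\label{E3.5}
\int H(x,y)\,\mu_t(dx)-\int\E[H(x,Y^m_t)]\,\mu_0(dx)
=\int_0^t\!\!\int\E\big[(G_n-G_m)(x,Y^m_{t-s})\big]\,\mu_s(dx)\,ds.
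\end{equation}

\textbf{Step 3 (The error term).}
Let $w=\lb\CA x,Y^m_{t-s}\rb$. By \eqref{E3.2},
\[
\big|(G_n-G_m)(x,Y^m_{t-s})\big|\leq2\min\bigg(|w|,\frac{|w|^{3/2}}{\sqrt{m\wedge n}}\bigg).
\]
By \eqref{E1.3} and Lemma~\ref{L2.3} with $u=\CA x$, we have $\E[|w|]\leq\E[|w|^{3/2}]^{2/3}\leq c\,\|x\|$, where $c$ depends only on $\Gamma$, $t$ and $\|y\|_*$. Inserting these bounds into \eqref{E3.5} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{P3.1}}
\label{S3.2}
\textbf{Step 1 (Convergence).}
Fix $x\in\LBE$ and let $\mu^n_t$ be the law of $X^n_t$ with $X^n_0=x$. For $Y^m_0=y\in\LFE$, Lemmas~\ref{L3.2} and~\ref{L2.3} give
\[
\big|\E[H(X^n_t,y)]-\E[H(x,Y^m_t)]\big|\leq\frac{C'\,\|x\|^{3/2}}{\sqrt{m\wedge n}}
\]
with $C'=C'(\Gamma,t,\|y\|_*)$. This is \eqref{E1.1}. So the two expectations converge, as $n\to\infty$ and $m\to\infty$ respectively, to the same limit.

Give $E^S$ the product topology, in which $H(\ARG,y)$ is bounded and continuous. By Lemma~\ref{L2.3}, each coordinate $X^n_t(k)$ is bounded in $L^{3/2}$ uniformly in $n$. Hence $(\mu^n_t)_n$ is tight on $E^S$, and by Lemma~\ref{L2.2} it has only one limit point, which we call $p_t(x,\ARG)$. We obtain
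\begin{align}
\label{E3.6}
\bigg|\E[H(X^n_t,y)]-\int H(x',y)\,p_t(x,dx')\bigg|&\leq\frac{C'\,\|x\|^{3/2}}{\sqrt n},\\
\label{E3.7}
\lim_{m\to\infty}\E[H(x,Y^m_t)]&=\int H(x',y)\,p_t(x,dx').
\end{align}
By uniform integrability of the coordinates, $p_t(x,\ARG)$ has mean $e^{t\CA}x$. Thus
$\int\|x'\|\,p_t(x,dx')=\|e^{t\CA}x\|\leq e^{\Gamma t}\|x\|$,
and $p_t(x,\ARG)$ is concentrated on $\LBE$. As a pointwise weak limit of kernels, it is measurable in $(t,x)$. Clearly $p_0(x,\ARG)=\delta_x$.

\medskip\noindent
\textbf{Step 2 (Proof of (i)).}
It remains to let $n\to\infty$ in the integral term of \eqref{E3.1} for $\mu^n$. By \eqref{E3.2}, \eqref{E1.3} and Lemma~\ref{L2.3}, replacing $G_n$ by $G$ changes this term by $O(n^{-1/2})$. Furthermore,
\[
\mu^n_s\big(G(\ARG,y)\big)=\sum_{k\in S}\int\big(x'(k)\diamond\CA^*y(k)\big)\,H(x',y)\,\mu^n_s(dx').
\]
By weak convergence and uniform integrability, each summand converges to the corresponding integral with respect to $p_s(x,\ARG)$. The $k$th summand is bounded by $2\,|e^{s\CA}x(k)|\,|\CA^*y(k)|$. These bounds do not depend on $n$, and by \eqref{E1.2} their sum is at most $2\Gamma e^{\Gamma s}\|x\|\,\|y\|_*$. Dominated convergence in $(k,s)$ gives (i).

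\medskip\noindent
\textbf{Step 3 (Proof of (ii) and (iii)).}
Apply Lemma~\ref{L3.2} to an $\infty$-flow $(\mu_t)$ and let $m\to\infty$. The bound tends to $0$ by dominated convergence. In view of \eqref{E3.7}, the measures $\mu_t$ and $\int\mu_0(dx)\,p_t(x,\ARG)$ give the same integral to every $H(\ARG,y)$, $y\in\LFE$. Lemma~\ref{L2.2} yields (ii). For (iii), apply (ii) to the $\infty$-flow $\mu_t=p_{s+t}(x,\ARG)$.
\qed

\section{Existence of a c\`adl\`ag solution}
\label{S4}
\begin{proposition}
\label{P4.1}
For each $x\in\LBE$, there is a Markov process with initial state $x$, kernels $(p_t)_{t\geq0}$ and paths in $D_{\LBE}$. It solves \eqref{MP}.
\end{proposition}
\begin{proof}
By Proposition~\ref{P3.1}(iii) and Kolmogorov's extension theorem, there is an $\LBE$-valued Markov process $\tilde X$ with these kernels and with $\tilde X_0=x$.

\textbf{Step 1 (Regularization).}
Let $U_t=e^{-t\CA}\tilde X_t\in\BB$. By Proposition~\ref{P3.1}(i), we have $\E[\|U_t\|]<\infty$, and each coordinate of $U$ is a martingale. Hence, almost surely, all coordinates have one-sided limits along the rationals at all times. For $F\subset S$, the process $\|U_t\1_{S\setminus F}\|$ is a nonnegative submartingale. For $T\in\N$ and $\delta>0$, Doob's inequality gives
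\[
\P\Big[\sup_{q\in\Q\cap[0,T]}\|U_q\1_{S\setminus F}\|>\delta\Big]\leq\delta^{-1}\,\E\big[\|U_T\1_{S\setminus F}\|\big]\longrightarrow0\quad\text{as }F\uparrow S.
\]
The supremum decreases in $F$, so it tends to $0$ almost surely. On the rationals, $U$ is thus the locally uniform limit of the processes $U\1_F$, and so its one-sided limits exist in the norm of $\BB$. The same is then true of $\tilde X_q=e^{q\CA}U_q$. As $\LBE$ is closed,
\[
X_t:=\lim_{q\downarrow t,\ q\in\Q,\ q>t}\tilde X_q
\]
defines, outside a null set, a process with paths in $D_{\LBE}$.

\textbf{Step 2 ($X$ is a modification of $\tilde X$).}
Let $D\subset\LBE$ be a Borel set and let $y\in\LFE$. By \eqref{E3.1}, we have $\int H(x'',y)\,p_r(x',dx'')\to H(x',y)$ as $r\downarrow0$, for every $x'$. The Markov property and bounded convergence give
\[
\E\big[\1_D(\tilde X_t)H(X_t,y)\big]=\lim_{q\downarrow t}\E\big[\1_D(\tilde X_t)H(\tilde X_q,y)\big]=\E\big[\1_D(\tilde X_t)H(\tilde X_t,y)\big].
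\]
By Lemma~\ref{L2.2}, $(\tilde X_t,X_t)$ has the same law as $(\tilde X_t,\tilde X_t)$. So $X_t=\tilde X_t$ almost surely, and $X$ is Markov with kernels $(p_t)$ and $X_0=x$.

\textbf{Step 3 (Martingale property).}
By \eqref{E1.3}, $M^{x,y}_t$ is integrable for $y\in\LFE$. By the Markov property and Fubini's theorem,
\[
\E\big[M^{x,y}_{s+t}-M^{x,y}_s\,\big|\,X_r,\,r\leq s\big]
=\int H(x',y)\,p_t(X_s,dx')-H(X_s,y)-\int_0^t\!\!\int G(x',y)\,p_r(X_s,dx')\,dr.
\]
This vanishes by Proposition~\ref{P3.1}(i).
\end{proof}

\section{Uniqueness and the strong Markov property}
\label{S5}
Now let $X$ be an arbitrary solution of \eqref{MP} with $X_0=x\in\LBE$, and let $\CF_t=\bigcap_{r>t}\sigma(X_s,\,s\leq r)$. The martingales $M^{x,y}$, $y\in\LFE$, are right continuous, so they are also martingales for $(\CF_t)$. Stopping times refer to this filtration. What remains of Theorem~\ref{T1.1} will follow from the next proposition.

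\begin{proposition}
\label{P5.1}
For every stopping time $\tau$ and every $t\geq0$,
\[
\P[X_{\tau+t}\in\ARG\,|\,\CF_\tau]=p_t(X_\tau,\ARG)\quad\text{almost surely on }\{\tau<\infty\}.
\]
\end{proposition}

In order to apply Proposition~\ref{P3.1}(ii), we need a first moment. We get it from small test configurations, following \cite[Lemma~4.3]{KM12}.

\begin{lemma}
\label{L5.2}
If $\sigma$ is a stopping time bounded by $T$, then $\E[\|X_\sigma\|]\leq e^{2\Gamma T}\|x\|$.
\end{lemma}
\begin{proof}
Fix $k\in S$ and let $y_\ve=(\ve,0)\1_{\{k\}}\in\LFE$. For $x'\in\LBE$, we have
\[
0\leq\ve^{-1}\big(1-\Re H(x',y_\ve)\big)\longrightarrow|x'(k)|\quad\text{as }\ve\downarrow0,
\qquad\text{and}\qquad\ve^{-1}|G(x',y_\ve)|\leq2|\CA x'(k)|.
\]
For a bounded stopping time $\rho$, the identity $\E[\Re M^{x,y_\ve}_\rho]=0$ and Fatou's lemma therefore give
$\E[|X_\rho(k)|]\leq|x(k)|+2\,\E[\int_0^\rho|\CA X_s(k)|\,ds]$.
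Multiply by $\beta(k)$ and sum over $k$ to get
\[
\E[\|X_\rho\|]\leq\|x\|+2\Gamma\,\E\bigg[\int_0^\rho\|X_s\|\,ds\bigg].
\]
Let $\sigma_R=\inf\{s\geq0:\|X_s\|>R\}$ and $f(t)=\E[\|X_{t\wedge\sigma\wedge\sigma_R}\|]$. The last display shows that $f(t)\leq\|x\|+2\Gamma Rt$ and that $f(t)\leq\|x\|+2\Gamma\int_0^tf(s)\,ds$. By Gronwall's lemma, $f(T)\leq e^{2\Gamma T}\|x\|$. C\`adl\`ag paths are locally bounded, so $\sigma_R\to\infty$ as $R\to\infty$, and Fatou's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P5.1}]
By considering $\tau\wedge j$ on $\{\tau\leq j\}$, $j\in\N$, we may assume that $\tau$ is bounded. Let $D\in\CF_\tau$ with $\P[D]>0$, and put $\mu_t=\P[X_{\tau+t}\in\ARG\,|\,D]$. By Lemma~\ref{L5.2}, the first moment of $\mu_t$ is locally bounded. Optional sampling gives $\E[(M^{x,y}_{\tau+t}-M^{x,y}_\tau)\1_D]=0$ for $y\in\LFE$, which by Fubini's theorem is \eqref{E3.1} with $n=\infty$. So $(\mu_t)$ is an $\infty$-flow, and Proposition~\ref{P3.1}(ii) yields
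\[
\P\big[\{X_{\tau+t}\in\ARG\}\cap D\big]=\E\big[p_t(X_\tau,\ARG)\,\1_D\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
\textbf{(a)} A solution exists by Proposition~\ref{P4.1}. By Proposition~\ref{P5.1} with deterministic $\tau$, every solution is Markov with kernels $(p_t)$. This fixes its finite-dimensional distributions and thereby its law on $D_{\LBE}$.

\textbf{(b)} Let $y\in\LIBE$. By \eqref{E1.3}, $M^{x,y}$ is well defined, and $|G(X_s,y\1_F)|\leq2\Gamma\|y\|_*\|X_s\|$ for all $F\subset S$. By Lemma~\ref{L5.2} and dominated convergence, $M^{x,y\1_F}_t\to M^{x,y}_t$ in $L^1$ as $F\uparrow S$. Hence $M^{x,y}$ is a martingale.

\textbf{(c)} The map $x\mapsto P_x$ is measurable, since the finite-dimensional distributions are compositions of the kernels $p_t$. Let $\tau$ be a stopping time and let $0<t_1<\dots<t_j$. Apply Proposition~\ref{P5.1} successively at the stopping times $\tau+t_{j-1},\dots,\tau+t_1,\tau$. This shows that, given $\CF_\tau$ and on $\{\tau<\infty\}$, the process $(X_{\tau+t})_{t\geq0}$ has the finite-dimensional distributions of $P_{X_\tau}$, and hence has law $P_{X_\tau}$.
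\end{proof}

\end{document}
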